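\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\title{DG-categories form only one homotopy 2-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rhom}{\mathbf{Rhom}}
\newcommand{\shom}{\mathbf{hom}}
\newcommand{\triv}{\mathbf{triv}}
\newcommand{\hoch}{\mathbf{Hoch}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bx}{\boxtimes}
\newcommand{\pto}{\rightrightarrows}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Cyl}{Cyl}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
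\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\begin{abstract}
Tamarkin's homotopy 2-category of dg-categories is the universal homotopy invariant enlargement of the strict one. It is unique among homotopy invariant structures, and its space of endomorphisms is contractible.
\end{abstract}

\maketitle

\section{Introduction}

Dg-categories, dg-functors, and the complexes $\hom(F,G)$ of natural transformations form a strict 2-category. It is not homotopy invariant: composing with a quasi-equivalence $W$ need not give a quasi-isomorphism $\hom(F,G)\to\hom(WF,WG)$. Tamarkin \cite{T} repaired this by enlarging $\hom(F,G)$ to the Hochschild complex $\Rhom(F,G)$. His main theorem says that the larger complexes form a \emph{homotopy 2-category}, that is, an algebra over a contractible 2-operad, and that the inclusion $\hom\to\Rhom$ respects this structure.

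This is an existence theorem, and it leaves two questions. Is $\Rhom$ the right enlargement, or just one that works? Can derived transformations be composed in some other way?

Consider all dg-categories over a field, up to a suitable bound on their size. Informally, our answer is as follows; the precise statement is Theorem \ref{main}.

1) \emph{Universality.} Every map from $\hom$ to a homotopy invariant homotopy 2-category extends to $\Rhom$, and the space of extensions is contractible.

2) \emph{Rigidity.} The space of endomorphisms of the homotopy 2-category $\Rhom$ that fix the objects and the 1-arrows is contractible.

3) \emph{Uniqueness.} Any two homotopy invariant structures satisfying the conclusion of Tamarkin's theorem are equivalent, and the space of equivalences is contractible.

The field may have any characteristic, and the contractible 2-operads are arbitrary. They need not be pruned, their operations need not be natural or given by formulas, and the composition of a 2-arrow with 1-arrows need only be associative up to homotopy.

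Let us compare this with earlier work. Batanin and Markl \cite{BM1,BM2} extended the existence theorem to duoidal categories. Shoikhet constructed a second contractible 2-operad acting on $\Rhom$ \cite{S1}, compared it with Tamarkin's \cite{S2}, and built higher analogues of Tamarkin's operad \cite{S3}. These results concern particular operads and actions. For a single algebra, the Hochschild complex is characterized as the \emph{final} object acting on that algebra \cite{Th,BS,HA}. Our characterization is of the opposite kind: $\Rhom$ is an \emph{initial} object, and no action is given. Imamura \cite{I} has a universal property for the bicategory of derived bimodules, at the level of ordinary derived categories. We have not found statements 1)--3) in the literature.

The idea of the proof is simple. A derived transformation between functors $A\to B$ is the same as a functor to $B$ from a certain triangular dg-category. That category is quasi-isomorphic to the one that classifies strict transformations. The same fact, in the language of twisted tensor products, underlies \cite{S1}. It follows that a homotopy invariant structure cannot tell $\hom$ from $\Rhom$. To make this argument coherent, we first show that in any homotopy 2-category on dg-categories and dg-functors the composition with 1-arrows can be made strict.

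We begin with the complexes of transformations and the triangular categories. Next we recall 2-operads and formulate the theorem. We then carry out the strictification, compare the tensor powers of $\hom$ and $\Rhom$, and assemble the proof. We end with consequences for Hochschild cochains.

\section{Conventions and notation}

\subsubsection{Complexes}
We work over a field $k$. Complexes are unbounded, with differential of degree $1$. For a complex $K$, let $\tau K\subset K$ be spanned by the elements of negative degree and the cocycles of degree $0$. The symbol $\Hom$ denotes a complex of morphisms, and a \emph{map} is a closed morphism of degree $0$.

Modules over a small dg-category have the projective model structure. Its cofibrant objects will be called \emph{projective}. The \emph{realization} of a simplicial object in complexes is its direct sum total complex. Given a small category $\cS$, a covariant functor $\Phi$ and a contravariant functor $\Psi$ on it, $B(\Phi,\cS,\Psi)$ is the realization of
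$$
p\mapsto\bigoplus_{s_0\to\cdots\to s_p}\Phi(s_0)\otimes\Psi(s_p).
$$

\subsubsection{Dg-categories}
A \emph{quasi-isomorphism} of dg-categories is a quasi-equivalence that is bijective on objects.

Fix a strong limit cardinal $\kappa>\max(|k|,\aleph_0)$. Let $\C$ be a small category equivalent to that of all dg-categories with fewer than $\kappa$ objects and morphisms, and all dg-functors between them. Any set of small dg-categories lies in such a $\C$. The category $\C$ has pushouts.

\section{Strict and derived transformations}

\subsubsection{}
A \emph{globe} $g=(F,G):A\pto B$ is a pair of parallel arrows in $\C$. Globes are composed termwise, $g'g=(F'F,G'G)$, and a functor $W$ is identified with the globe $(W,W)$. Let $B_g$ be the $A$-bimodule $B(F-,G-)$, and let $\Br A\to A$ be the normalized bar resolution. Set
$$
\hom(g)=\Hom_{A\text{-}A}(A,B_g),\qquad \Rhom(g)=\Hom_{A\text{-}A}(\Br A,B_g).
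$$
As in \cite{T}, $\Rhom(g)$ is the normalized total complex of the cosimplicial complex
$$
\shom^n(g)=\prod_{x_0,\dots,x_n}\Hom_k\big(A(x_0,x_1)\otimes\cdots\otimes A(x_{n-1},x_n),\,B(Fx_0,Gx_n)\big).
$$
Transformations can be composed with functors on either side. The map $W_*:\Rhom(g)\to\Rhom(Wg)$ is a quasi-isomorphism whenever $W$ is a quasi-equivalence.

\subsubsection{Triangular categories}\label{triang}
Let $\cS$ be a skeleton of the ordinary category of complexes of finite total dimension. Let $E=(E_1,\dots,E_n)\in\cS^n$, $n\geq0$, and let $Q$ be one of the bimodules $A$, $\Br A$. The dg-category $A[E;Q]$ has objects $(x,i)$, where $x\in A$ and $0\leq i\leq n$. The complex of morphisms from $(x,i)$ to $(x',j)$ is
$$
E_{i+1}\otimes\cdots\otimes E_j\otimes Q^{\otimes_A(j-i)}(x,x')
$$
for $i\leq j$, and zero otherwise. The copies of $A$ numbered $0$ and $n$ form a globe $c(E;Q):A\pto A[E;Q]$.

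This category is a tensor algebra over $n+1$ disjoint copies of $A$. Hence \emph{a functor $A[E;Q]\to B$ is the same as functors $F_0,\dots,F_n:A\to B$ together with maps}
$$
E_i\to\Hom_{A\text{-}A}(Q,B_{(F_{i-1},F_i)}),\qquad 1\leq i\leq n.
$$
The augmentation $\Br A\to A$ is a homotopy equivalence of one-sided modules, so it induces a quasi-isomorphism
$$
q_E:A[E;\Br A]\to A[E;A].
$$
We also have $A[E;A]=A\otimes k[E]$, where $k[E]:=k[E;k]$.

\begin{Lemma}\label{classes}
Let $\theta_g:H^*\Rhom(g)\to H^*\Rhom(g)$ be maps that commute with all $W_*$ and fix the image of $H^*\hom(g)$ pointwise. Then every $\theta_g$ is the identity.
\end{Lemma}

\begin{proof}
A cocycle $\varphi\in\Rhom(g)$ of degree $m$ is a map from $E=k[-m]$ to $\Rhom(g)$. It gives a functor $W:A[E;\Br A]\to B$ with $\varphi=W_*u$, where the cocycle $u$ corresponds to the identity functor of $A[E;\Br A]$. The cocycle $(q_E)_*u$ lies in $\hom$, so $\theta$ fixes its class. Since $(q_E)_*$ is injective on cohomology, $\theta$ fixes the class of $u$, and hence that of $\varphi$.
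\end{proof}

\subsubsection{}
Call a globe $g$ \emph{good} if $\hom(g)\to\Rhom(g)$ is a quasi-isomorphism.

\begin{Lemma}\label{good}
For every globe $g$ there are a globe $g'$ and quasi-equivalences $W,W'$ in $\C$ such that $Wg'=g$ and $W'g'$ is good.
\end{Lemma}

\begin{proof}
Let $g:A\pto B$. Let $D_0$ be the disjoint union of two copies of $A$ and one copy of $k$ for each object of $B$. It maps to $B$. Freely adjoin morphisms in countably many stages, the differential of each new generator lying in the previous stage, to obtain a quasi-equivalence $W:D\to B$. The two copies of $A$ give a globe $g'=(F,G):A\pto D$ with $Wg'=g$.

Each $A$-module $D(b,F-)$ is projective. Indeed, filter it by the numbers of generators of each stage in a word, comparing later stages first. This filtration is well-ordered, and its quotients are sums of representable $A$-modules tensored with complexes.

Put $I=\Br D$. Let $D'$ have the same objects as $D$, with $D'(b,b')=\Hom_D(I(-,b),I(-,b'))$. Since $I(-,b)$ is a projective resolution of $D(-,b)$, the natural functor $W':D\to D'$ is a quasi-isomorphism. Both $D$ and $D'$ have size less than $\kappa$. For an $A$-bimodule $Q$,
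$$
\Hom_{A\text{-}A}(Q,D'_{W'g'})=\Hom_{D\text{-}A}\big(I(-,F-)\otimes_AQ,\ I(-,G-)\big).
$$
By the bar filtration and the previous paragraph, $I(-,F-)$ is a projective bimodule. So is $I(-,F-)\otimes_A\Br A$. The quasi-isomorphism between them is therefore a homotopy equivalence, and $W'g'$ is good.
\end{proof}

\section{Algebras over 2-operads}

\subsection{2-ordinals and 2-operads}
We record a 2-ordinal by the numbers of cells in its columns. Thus it is a sequence $U=(u_1,\dots,u_l)$ of non-negative integers, $l\geq0$. Write $U*U'$ for concatenation and $U+U'$ for the termwise sum of sequences of equal length. A map $P:U\to V=(v_1,\dots,v_m)$ is a decomposition
$$
U=U_1*\cdots*U_m,\qquad U_j=U_{j1}+\cdots+U_{jv_j}.
$$
For $v_j=0$ this means that $U_j$ is a possibly empty string of zeros. The preimage of the cell $f=(j,i)$ of $V$ is $P^{-1}f=U_{ji}$. This is the category of 2-ordinals of \cite{T}.

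A \emph{2-operad} $\cO$ consists of complexes $\cO(U)$, a unit $1\in\cO((1))$, and associative unital compositions
$$
\cO(V)\otimes\cO(P)\to\cO(U),\qquad \cO(P):=\bigotimes_f\cO(P^{-1}f).
$$
The 2-operad $\triv$ has all components equal to $k$. A 2-operad is \emph{contractible} if it is equipped with a quasi-isomorphism to $\triv$.

By freely adjoining generators we obtain a contractible 2-operad that is concentrated in degrees $\leq0$ and has the lifting property for all surjective quasi-isomorphisms of 2-operads. \emph{From now on $\cO$ denotes such a 2-operad.} It maps to every contractible 2-operad, compatibly with the maps to $\triv$. So algebras over different contractible 2-operads can be compared by regarding them as $\cO$-algebras. Our results hold for every choice of these maps.

\subsection{Algebras}

\subsubsection{}
We use the language of \cite{BM1}. A \emph{duoidal} dg-category $\A$ has a horizontal product $\bx$ with unit $e$, a vertical product $\odot$ with unit $v$, and coherent maps
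$$
(a\odot b)\bx(c\odot d)\to(a\bx c)\odot(b\bx d),\qquad e\to e\odot e,\qquad v\bx v\to v,\qquad e\to v.
$$
In our examples both products preserve colimits in each variable. Put
$$
a^U=a^{\odot u_1}\bx\cdots\bx a^{\odot u_l}.
$$
The complexes $\End(a)(U)=\Hom(a^U,a)$ form a 2-operad, and an \emph{$\cO$-algebra} is an object $a$ with a map $\cO\to\End(a)$. Lax duoidal functors take $\cO$-algebras to $\cO$-algebras.

\subsubsection{$\C$-complexes}
A \emph{$\C$-complex} is a family of complexes $K(g)$ indexed by the globes. These form a duoidal dg-category $\V$, with
$$
(K\bx K')(h)=\bigoplus_{h=g'g}K(g)\otimes K'(g'),\qquad
(K\odot K')(F,H)=\bigoplus_GK(F,G)\otimes K'(G,H).
$$
Let $k_g$ be $k$ placed at the globe $g$. Then $e=\bigoplus_Ak_{(\Id_A,\Id_A)}$ and $v=\bigoplus_Fk_{(F,F)}$. The power $K^U$ is spanned by the pasting diagrams of shape $U$ in $\C$ with cells labelled by elements of $K$, and $\End(K)$ is the full 2-operad of \cite{T}. Unless stated otherwise, algebras are taken in $\V$. The strict 2-category $\hom$ is a $\triv$-algebra, hence an $\cO$-algebra.

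\subsection{Transfer of structure}
For a diagram in a duoidal dg-category, the families of operations compatible with all its maps form a 2-operad. We use this to transfer algebra structures, following the method of \cite{BeM}.

\begin{Lemma}\label{transfer}
a) Let $a\to b\to c$ be maps whose composite is a map of $\cO$-algebras. Suppose that for every $U$ the map
$$
\Hom(b^U,b)\to\Hom(a^U,b)\times_{\Hom(a^U,c)}\Hom(b^U,c)
$$
is a surjective quasi-isomorphism. Then $b$ has an $\cO$-algebra structure for which both maps are maps of algebras.

b) Let $b\to c$ be a map to an $\cO$-algebra. Suppose that each $\Hom(b^U,b)\to\Hom(b^U,c)$ is surjective and that its kernel has no cohomology in degrees $\leq1$. Then $b$ has an $\cO$-algebra structure for which $b\to c$ is a map of algebras.
\end{Lemma}

\begin{proof}
a) The map $\End(a\to b\to c)\to\End(a\to c)$ is, in each component, a base change of the displayed map. So the action of $\cO$ lifts.

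b) The 2-operad $\Q=\cO\times_{\End(c)}\End(b\to c)$ maps onto $\cO$ with the given kernels. Hence $\tau\Q\to\tau\cO=\cO$ is a surjective quasi-isomorphism of 2-operads, and it has a section.
\end{proof}

For a map $y:a\to d$, let $p=a\oplus d\oplus d[-1]$ be its mapping path object. The projection $p\to a$ is a homotopy equivalence, and it has a section whose composite with $p\to d$ is $y$.

\begin{Lemma}\label{span}
Let $a$ be an $\cO$-algebra and $\cP\to\End(d)$ a map of 2-operads. Suppose that all the maps $\cP(U)\to\Hom(a^U,d)$ induced by $y$ are quasi-isomorphisms. Then there are a map $\cO\to\cP$ and an $\cO$-algebra structure on $p$ for which $a\leftarrow p\to d$ are maps of $\cO$-algebras.
\end{Lemma}

\begin{proof}
Put $\Q=\End(a\leftarrow p\to d)\times_{\End(d)}\cP$. The projection $p\to a\oplus d$ splits if we ignore differentials, so $\Q(U)\to\End(a)(U)$ is surjective. Its kernel is the shifted cone of $\cP(U)\to\Hom(p^U,d)$. This cone is acyclic, because $a^U\to p^U$ is a homotopy equivalence. Thus $\cO\to\End(a)$ lifts to $\Q$.
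\end{proof}

\subsubsection{Spaces of maps}
For an $\cO$-algebra $R$, Lemma \ref{transfer}a applies to the usual path object $R\to R^I\to R\times R$ of $\C$-complexes. By Quillen's path object argument \cite[2.5--2.6]{BeM}, $\cO$-algebras form a combinatorial model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. The associated $\infty$-category is presentable \cite[1.3.4.22]{HA}. We denote its mapping spaces by $\Map$.

\subsection{Main Theorem}
Fix $w\in\cO((1,0))$ of degree $0$ lying over $1\in\triv((1,0))$. In an $\cO$-algebra $R$ it acts by maps
$$
W_*:R(g)\to R(Wg),
$$
which are independent of $w$ on cohomology. Call $R$ \emph{invariant} if $W_*$ is a quasi-isomorphism for every quasi-isomorphism $W$ of dg-categories.

Tamarkin's theorem \cite{T} (see also \cite{BM2}) gives an $\cO$-algebra structure on $\Rhom$ for which $\hom\to\Rhom$ is a map of $\cO$-algebras. In his construction $W_*$ is the usual composition with $W$ on cohomology, so this algebra is invariant. We use nothing else about the construction.

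\begin{Theorem}\label{main}
Give $\Rhom$ Tamarkin's $\cO$-algebra structure.

1) For every invariant $\cO$-algebra $R$, the restriction $\Map(\Rhom,R)\to\Map(\hom,R)$ is a homotopy equivalence.

2) The spaces $\Map(\Rhom,\Rhom)$ and $\Map(\hom,\Rhom)$ are contractible.

3) Let $R$ be the $\C$-complex $\Rhom$ with an action of any contractible 2-operad. Suppose that $\hom\to R$ is a map of algebras, the action on $\hom$ being through $\triv$, and that $W_*$ is a quasi-isomorphism for every quasi-equivalence $W$. Then $R$ is equivalent to $\Rhom$ as an $\cO$-algebra under $\hom$. The space of equivalences is contractible, whether or not they are required to be under $\hom$.
\end{Theorem}

{\bf Remarks.} The condition on $W_*$ in 3) is necessary for the conclusion. We do not know whether it follows from the other condition.

Some largeness of $\C$ is also necessary. Suppose that $\C$ had the single object $k[x]$ and only its identity functor. We could then make $\Rhom$ a commutative dg-algebra under $k[x]$ by letting its part of positive degree square to zero and be annihilated by $x$. In Tamarkin's structure, $x$ acts injectively on $H^1=k[x]\partial_x$.

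The proof occupies the next three sections.

\section{Making the composition with 1-arrows strict}

\subsection{$v$-bimodules}
In a duoidal dg-category $\A$ the object $v$ is a monoid for $\bx$. Its bimodules form a duoidal dg-category $\A^v$, with products $\bx_v$ and $\odot$ and both units equal to $v$. The forgetful functor to $\A$ is lax duoidal. This is the \emph{normalization} of Garner and L\'opez Franco \cite[Definition 46]{GL}. We write $a^U_v$, $\Hom_v$, $\End_v$ for the constructions in $\A^v$.

An object of $\V^v$ is a $\C$-complex whose elements can be composed with functors on both sides, strictly associatively. Both $\hom$ and $\Rhom$ are examples.

By a \emph{$v$-module} we mean a right one. In $\V$ it is a functor on the category whose objects are globes and whose arrows are $W:g\to Wg$. The representable $v$-modules are $h_g=k_g\bx v$.

\subsection{Two auxiliary categories}

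\subsubsection{$\cO$-modules}
A (right) \emph{$\cO$-module} is a family of complexes $N(U)$ with associative unital maps $N(V)\otimes\cO(P)\to N(U)$ for $P:U\to V$. These form a duoidal dg-category $\M$, with
$$
(N\bx N')(U)=\bigoplus_{U=U'*U''}N(U')\otimes N'(U''),\qquad
(N\odot N')(U)=\bigoplus_{U=U'+U''}N(U')\otimes N'(U'').
$$
The products are $\cO$-modules because a decomposition of $V$ of either kind pulls back along $P:U\to V$. The interchange map is an inclusion of summands. The unit $e$ is $k$ on the empty sequence, and $v$ is $k$ on every string of zeros.

The 2-operad $\cO$ is an $\cO$-algebra in $\M$, and $\cO^V(U)=\bigoplus_{P:U\to V}\cO(P)$. So $\cO^V$ is free on the element $1_V\in\cO^V(V)$ given by the identity map and the units:
$$
\Hom(\cO^V,N)=N(V).
$$
Thus $\M$ is the category of modules over a small dg-category, with representable modules $\cO^V$. So is $\M^v$, with representable modules $v\bx\cO^V\bx v=\cO^{(0)*V*(0)}$. It follows that projective objects of $\M^v$ are projective in $\M$ and are closed under $\bx_v$.

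As in the theory of ordinary operads \cite{F}, a module $N$ defines a functor from $\cO$-algebras to $\C$-complexes,
$$
N\circ R=\int^UN(U)\otimes R^U,\qquad\text{with}\quad\cO^V\circ R=R^V.
$$

\subsubsection{Gluing}\label{glue}
Fix a map of $\cO$-algebras $R_0\to R_1$. An object of the category $\G$ consists of an $\cO$-module $N$, a map of $\C$-complexes $K_0\to K_1$, and a map of arrows $N\circ R_\bullet\to K_\bullet$. In other words, $N(U)$ acts by operations $R_i^U\to K_i$.

We multiply such objects componentwise. An element of $N(U')\otimes N'(U'')$ acts on a labelled diagram of shape $U'*U''$ or $U'+U''$ by cutting it into its two parts and acting on each. This makes $\G$ a duoidal dg-category. It is locally presentable, and colimits are computed componentwise. The object
$$
a=(\cO,\ R_0\to R_1)
$$
is an $\cO$-algebra in $\G$.

The projection $\pi:\G\to\M$ has the left adjoint $jN=(N,\ N\circ R_0\to N\circ R_1)$. We have $j(\cO^U)=a^U$, so
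\begin{equation}\label{corep}
\Hom(a^U,d)=(\pi d)(U).
\end{equation}
In particular $je=e$ and $jv=v$. The canonical map $j(N\bx N')\to jN\bx jN'$ is invertible for representable modules, hence for all modules. Therefore the adjunction $(j,\pi)$ lifts to $v$-bimodules, where $j$ preserves $\bx_v$.

\subsection{A model structure}
An object of $\M^v$ also has an \emph{underlying $v$-module}: we forget the action of $\cO$ and keep only the maps $N(U)\to N(U*(0))$. This is a functor on the poset of 2-ordinals in which $U\leq U*(0,\dots,0)$. For $\G^v$ we take underlying $v$-modules in all three components.

\begin{Lemma}\label{model}
Each of $\V^v$, $\M^v$, $\G^v$ has a dg model structure whose weak equivalences are the quasi-isomorphisms and whose cofibrations are the projective cofibrations of underlying $v$-modules. Fibrations are surjective, $v$ is cofibrant, and both products satisfy the pushout product axiom.
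\end{Lemma}

\begin{proof}
We use \cite[Theorem 2.23]{B+}. It says that a left adjoint from a locally presentable category to a combinatorial model category creates the cofibrations and weak equivalences of a model structure, provided that the maps with the right lifting property for the created cofibrations are weak equivalences. Our forgetful functors preserve colimits, so they are left adjoints.

The component complexes are corepresented by the objects $k_g$ in $\V$, by $\cO^U$ in $\M$, and by $a^U$, $(0,k_g\to k_g)$, $(0,0\to k_g)$ in $\G$. For such an object $x$ and an injection $i$ of complexes, $i\otimes(v\bx x\bx v)$ is a cofibration. So maps with the lifting property are surjective quasi-isomorphisms, and the model structure exists. The same cofibrations show that fibrations are surjective. Compatibility with tensoring by complexes is inherited from $v$-modules, and $v$ is a sum of representable $v$-modules.

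The pushout product axiom can be checked componentwise on underlying $v$-modules. For $\odot$ it suffices that a product of two representable $v$-modules be representable or zero. Take globes $(F,G):A\pto B$ and $(F',G'):A\pto B'$. The product of their representable modules is represented by
$$
(F,G'):A\pto B\sqcup_AB',
$$
where the pushout is taken along $G$ and $F'$. For globes with different sources the product is zero. For two 2-ordinals it is represented by their sum, after the shorter one is padded with zeros on the right.

For $\bx_v$ we may take the first cofibration to be a generating cofibration of $v$-modules. Now $h_g\bx_v(-)=k_g\bx(-)$ takes representable $v$-modules to representable ones or to zero. Hence it preserves cofibrations and trivial cofibrations. The same holds with 2-ordinals in place of globes.
\end{proof}

The words ``fibrant'' and ``cofibrant'' will refer to this structure. By the lemma, $X\mapsto X^U_v$ preserves cofibrant objects, as well as cofibrations and quasi-isomorphisms between them.

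\subsection{The strictification}
Note that $X^{(1,0)}_v=X$. The identity of $X$, viewed as an operation of shape $(1,0)$, is the right action of $v$.

\begin{Proposition}\label{strict}
There is a functor $\rho$ from $\cO$-algebras to $\V^v$, with a natural quasi-isomorphism of $\C$-complexes $R\to\rho R$, such that:

a) the map $\hom\to\rho(\hom)$ has a left inverse that is a map of $v$-bimodules;

b) for each map of $\cO$-algebras $R_0\to R_1$ there are a map $X_0\to X_1$ of $\cO$-algebras in $\V^v$, with both $X_i$ fibrant and cofibrant in $\V^v$, and a quasi-isomorphism of arrows of $v$-bimodules $\rho R_\bullet\to X_\bullet$;

c) the resulting isomorphism $H^*R_\bullet\cong H^*X_\bullet$ is induced by quasi-isomorphisms $R_\bullet\leftarrow R'_\bullet\to X_\bullet$ of arrows of $\cO$-algebras;

d) $w$ acts on each $X_i$ by an endomorphism homotopic to the identity in $\V^v$.
\end{Proposition}

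\begin{proof}
\emph{Constructing $\rho$.} The family $\triv$ is an object of $\M^v$. It is cofibrant, being the sum of the $v$-modules represented by the sequences that do not end in zero. Choose a projective resolution $N\to\triv$ in $\M^v$ and a cocycle in $N((1))$ lying over $1$. This cocycle defines a quasi-isomorphism $y:\cO\to N$ of projective $\cO$-modules, hence a homotopy equivalence.

Put $\rho R=N\circ R$. It is a $v$-bimodule by \ref{glue}, and $y$ induces a natural homotopy equivalence $R\to\rho R$. The map $N\circ\hom\to\triv\circ\hom\to\hom$ given by strict composition proves a).

Now form $\G$ for $R_0\to R_1$. The functor $j$ takes projective objects of $\M^v$ to cofibrant objects. Choose a trivial cofibration
$$
jN\to d=(M,\ X_0\to X_1)
$$
to a fibrant object of $\G^v$. The $X_i$ are cofibrant. They are also fibrant, since the left adjoints $K\mapsto(0,K\to K)$ and $K\mapsto(0,0\to K)$ of the two projections preserve trivial cofibrations. We have a quasi-isomorphism $a=j\cO\to jN\to d$ in $\G$.

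\emph{Computing $\End_v(d)$.} For $n\geq0$ choose a surjective projective resolution $N_n\to N^{\odot n}$ in $\M^v$. The adjoint map $jN_n\to(jN)^{\odot n}$ is a quasi-isomorphism. Indeed, $y^{\odot n}$ lifts to a homotopy equivalence of $\cO$-modules $\cO^{(n)}\to N_n$, and the composite
$$
a^{\odot n}=j\cO^{(n)}\to jN_n\to(jN)^{\odot n}
$$
is the homotopy equivalence $(jy)^{\odot n}$.

Put $N_U=N_{u_1}\bx_v\cdots\bx_vN_{u_l}$, and $N_U=N_0$ if $l=0$. Then $N_U$ is projective, and $jN_U\to d^U_v$ is a quasi-isomorphism of cofibrant objects. Hence
$$
\End_v(d)(U)\to\Hom_v(jN_U,d)=\Hom_v(N_U,M)
$$
is a quasi-isomorphism.

By Lemma \ref{model}, $N_U\simeq N^U_v\simeq\triv^U_v$, and $M\simeq\triv$. Both have cohomology only in degree $0$, and so do the representable objects of $\M^v$. By the standard $t$-structure, $\End_v(d)(U)$ has no negative cohomology, and its $H^0$ is the space of maps $\triv^U_v\to\triv$ in $\M^v$.

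The object $\triv^U_v$ is generated by the image of $1_U$, because $\cO\to\triv$ is surjective. The composition in the 2-operad $\triv$ gives a map that takes this generator to $1$. So evaluation at the generator identifies this $H^0$ with $k=H^0M(U)$. In view of (\ref{corep}), the 2-operad $\cP=\tau\End_v(d)$ has the property that
\begin{equation}\label{eval}
\cP(U)\to\Hom(a^U,d)=M(U)
\end{equation}
is a quasi-isomorphism for every $U$.

\emph{Transferring the action.} Apply Lemma \ref{span} in $\G$ to $a\to d$ and $\cP\to\End(d)$. We get a map $\cO\to\cP$, which makes $d$ an $\cO$-algebra in $\G^v$, and quasi-isomorphisms $a\leftarrow p\to d$ of $\cO$-algebras in $\G$. Their components in $\V$ give b) and c).

The map $a\to d$ now commutes with the action of $w$ up to homotopy. So the image of $w$ under (\ref{eval}) is cohomologous to $y(w)$, which represents $1\in H^0M((1,0))$. The identity of $d$ is an element of $\cP((1,0))$, and its image represents $1$ too, because $N\to\triv$ is a map of $v$-bimodules. This proves d).
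\end{proof}

\section{Tensor powers of $\hom$ and $\Rhom$}

Call a $v$-bimodule $Z\in\V^v$ \emph{invariant} if $Z(g)\to Z(Wg)$ is a quasi-isomorphism for every quasi-isomorphism $W$. We write $\Ext_v$ for morphisms in the derived category of $\V^v$, and $\bx^L_v$ for the derived product. The latter agrees with $\bx_v$ when the first factor is a projective $v$-module.

\subsection{Resolutions}
Let $t:\cS^n\to\{\text{complexes}\}$ be the functor $t(E)=E_1\otimes\cdots\otimes E_n$. Define $v$-modules
$$
\Cyl(E)=\bigoplus_{A\in\C}h_{c(E;A)},\qquad\Cyl'(E)=\bigoplus_{A\in\C}h_{c(E;\Br A)}.
$$
They are contravariant in $E$. They are $v$-bimodules, since the triangular categories are functorial in $A$. The functors $q_E$ induce a map $\Cyl(E)\to\Cyl'(E)$.

\begin{Lemma}\label{resol}
For $n\geq0$, evaluation gives quasi-isomorphisms of $v$-bimodules
$$
B(t,\cS^n,\Cyl)\to\hom^{\odot n},\qquad B(t,\cS^n,\Cyl')\to\Rhom^{\odot n},
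$$
compatible with $\Cyl\to\Cyl'$ and $\hom\to\Rhom$.
\end{Lemma}

\begin{proof}
By \ref{triang}, both sides of the first map, evaluated at $(F_0,F_n)$, are direct sums over $F_1,\dots,F_{n-1}$. Fix these functors and put $K_i=\hom(F_{i-1},F_i)$. The summand on the left is the homotopy colimit of $t$ over $\prod_i\cS/K_i$. This category is filtered, so the homotopy colimit is quasi-isomorphic to the colimit $K_1\otimes\cdots\otimes K_n$. The second map is treated in the same way.
\end{proof}

\subsection{Maps to invariant bimodules}

\begin{Proposition}\label{local}
Let $X\to Y$ be a map of cofibrant $v$-bimodules that is isomorphic to $\hom\to\Rhom$ in the derived category. For every invariant $v$-bimodule $Z$ and every $U$, the map
$$
\Ext^*_v(Y^U_v,Z)\to\Ext^*_v(X^U_v,Z)
$$
is an isomorphism.
\end{Proposition}

\begin{proof}
Call a $v$-module \emph{negligible} if it lies in the localizing subcategory of the derived category generated by the cones of $h_{Wg}\to h_g$, with $W$ a quasi-isomorphism. Call a $v$-bimodule negligible if its underlying $v$-module is. Negligible modules are closed under realizations and under tensoring with complexes. We make four observations.

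(i) \emph{If $K'$ is a negligible $v$-module, so is $K\bx K'$ for any $\C$-complex $K$.} Indeed, $\bx$ is exact, and $k_{g'}\bx(-)$ takes $h_{Wg}\to h_g$ to $h_{Wgg'}\to h_{gg'}$ or to zero.

(ii) \emph{If $K'$ is a negligible $v$-bimodule, then $K\bx^L_vK'$ is negligible for any $v$-module $K$.} It is the realization of the modules $K\bx v^{\bx p}\bx K'$, to which (i) applies.

(iii) \emph{If $K$ is negligible, so is $K\bx^L_v\hom^{\odot n}$.} By Lemma \ref{resol} we may replace $\hom^{\odot n}$ with $\Cyl(E)$. We may also take $K$ to be the cone of $h_{Wg}\to h_g$ for a quasi-isomorphism $W:B\to B'$. Tensoring this map with $\Cyl(E)$ gives $h_{W'g'}\to h_{g'}$, where $g'=c(E;B)g$ and $W'=W\otimes\Id_{k[E]}$. The functor $W'$ is again a quasi-isomorphism.

(iv) \emph{The cone of $\hom^{\odot n}\to\Rhom^{\odot n}$ is negligible.} This follows from Lemma \ref{resol}, because each $q_E$ is a quasi-isomorphism.

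The product $\odot$ is exact, so (iii) and (iv) hold with $X,Y$ in place of $\hom,\Rhom$. Factor $X^U_v\to Y^U_v$ by changing one column at a time, starting with the first. The cone at step $i$ is
$$
Y^{\odot u_1}\bx_v\cdots\bx_vY^{\odot u_{i-1}}\bx_v\operatorname{Cone}(X^{\odot u_i}\to Y^{\odot u_i})\bx_vX^{\odot u_{i+1}}\bx_v\cdots\bx_vX^{\odot u_l}.
$$
It is negligible by (iv), (iii) and (ii). Hence so is the cone $K$ of $X^U_v\to Y^U_v$.

It remains to see that $\Ext^*_v(K,Z)=0$. In the derived category of $v$-modules we have $\Ext^*(h_g,Z)=H^*Z(g)$. As $Z$ is invariant, $\Ext^*(K',Z)=0$ for every negligible $K'$. The bimodule $K$ is resolved by the bimodules $v\bx(v^{\bx p}\bx K)$, $p\geq0$, and
$$
\Ext^*_v\big(v\bx(v^{\bx p}\bx K),Z\big)=\Ext^*(v^{\bx p}\bx K,Z)=0
$$
by (i).
\end{proof}

\subsection{Vanishing in negative degrees}

\begin{Lemma}\label{trace}
The complex $T=B(E\mapsto E,\ \cS,\ E\mapsto E^*)$ has $H^iT=0$ for $i>0$, and $\dim H^0T\leq1$.
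\end{Lemma}

\begin{proof}
Let $\cS_b\subset\cS$ consist of the complexes in degrees $\leq b$. Then $T$ is the increasing union of the corresponding complexes $T_b$, so it suffices to treat $T_b$.

Filter the covariant functor $E\mapsto E$ by the subcomplexes $E^{\geq i}$, $i\leq b$. The functor $E\mapsto E^i$ from $\cS_b$ to finite-dimensional vector spaces has a left adjoint $L\mapsto D_i\otimes L$. Here $D_b=k[-b]$, and for $i<b$, $D_i$ is the acyclic complex $k\to k$ in degrees $i,i+1$. Precomposition with $E\mapsto E^i$ is exact and takes the functor represented by $L$ to the one represented by $D_i\otimes L$. So the $i$-th quotient of $T_b$ is quasi-isomorphic to $D_i^*[-i]\otimes T'$, where $T'$ is defined like $T$ but over vector spaces.

These quotients are acyclic for $i<b$, whence $T_b\simeq T'$. The complex $T'$ lies in degrees $\leq0$. In $H^0T'$ an element $x\otimes\xi\in L\otimes L^*$ equals $1\otimes\xi(x)\in k\otimes k^*$, so $\dim H^0T'\leq1$.
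\end{proof}

\begin{Proposition}\label{vanish}
Let $X$ be a cofibrant $v$-bimodule quasi-isomorphic to $\hom$ or to $\Rhom$. Then $\Ext^i_v(X^U_v,\Rhom)=0$ for all $U$ and all $i<0$, and $\Ext^0_v(X,\Rhom)=k$.
\end{Proposition}

\begin{proof}
By Proposition \ref{local} we may assume that $X\simeq\hom$. Let $K$ be a projective resolution of the $v$-bimodule $X^U_v$. Then $\Hom_v(K,\Rhom)$ is the total complex of the cosimplicial complex $\Hom_v(K,\shom^n)$. It suffices to show that these terms have no negative cohomology, and that $H^0$ has dimension at most one for $U=(1)$, $n=0$. The map $\hom\to\Rhom$ then supplies a non-zero class.

Let $J$ be the part of the $v$-module $\hom$ supported on globes with source $k$. Such a globe is a pair of objects $x,x'\in A$, and $J(x,x')=A(x,x')$. The definition of $\shom^n$ gives
$$
\Hom_v(K,\shom^n)=\Hom_{v\text{-mod}}(J^{\odot n}\bx_vK,\ J).
$$
The $v$-module $J^{\odot n}\bx_vK$ is projective, and it is quasi-isomorphic to the part of $X_v^{(n)*U}$ with source $k$. Apply Lemma \ref{resol} in each column. By the Eilenberg--Zilber theorem this part is quasi-isomorphic to the projective module
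$$
B(t,\ \cS^m,\ E\mapsto h_{c(E)}),\qquad m=n+u_1+\cdots+u_l.
$$
Here $E$ is divided into blocks $E_{(0)},\dots,E_{(l)}$ according to the columns, and the globe $c(E)$ consists of the first and last objects of $k[E_{(0)}]\otimes\cdots\otimes k[E_{(l)}]$.

We have $J(c(E))=t(E)$. Hence $\Hom_v(K,\shom^n)$ is quasi-isomorphic to the dual of $T^{\otimes m}$, and Lemma \ref{trace} gives both assertions.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Universality}
We work in the homotopy category of $\cO$-algebras. Call a morphism $\hom\to Y$ \emph{standard} if there is an isomorphism $H^*Y\cong H^*\Rhom$ that commutes with all $W_*$ and with the maps from $H^*\hom$. Such a $Y$ is invariant. By Lemma \ref{classes}, \emph{any morphism under $\hom$ between standard algebras is an isomorphism}.

\begin{Proposition}\label{factor}
Every morphism $\hom\to R$ to an invariant algebra factors through a standard one.
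\end{Proposition}

\begin{proof}
Represent the morphism by maps of algebras $\hom\leftarrow R_0\to R$, the first being a quasi-isomorphism. Apply Proposition \ref{strict} to $R_0\to R$ to get $X_0\to X_1$. By d), $X_1$ is an invariant $v$-bimodule. By a), we have quasi-isomorphisms of $v$-bimodules
$$
X_0\leftarrow\rho R_0\to\rho(\hom)\to\hom.
$$
On cohomology they give the same identification as the quasi-isomorphisms of algebras in c).

Represent $X_0\simeq\hom\to\Rhom$ by a cofibration of $v$-bimodules $X_0\to Y_0$. By Proposition \ref{local}, $\Hom_v(Y_0,X_1)\to\Hom_v(X_0,X_1)$ is a surjective quasi-isomorphism. So $X_0\to X_1$ extends to $Y_0$. Factoring the extension as a trivial cofibration followed by a fibration, we obtain
$$
X_0\to Y\to X_1.
$$
The first map is a cofibration representing $\hom\to\Rhom$, and the second is a fibration.

Each $(X_0)^U_v\to Y^U_v$ is a cofibration, so the map
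$$
\Hom_v(Y^U_v,Y)\to\Hom_v((X_0)^U_v,Y)\times_{\Hom_v((X_0)^U_v,X_1)}\Hom_v(Y^U_v,X_1)
$$
is surjective. It is a quasi-isomorphism by Proposition \ref{local}, applied to $Z=Y$ and $Z=X_1$. By Lemma \ref{transfer}a, $Y$ is an $\cO$-algebra in $\V^v$, and both maps are maps of algebras.

Finally, $w$ acts on $Y$ by a bimodule endomorphism. By d), its restriction to $X_0$ is homotopic to the map $X_0\to Y$. Since $\Hom_v(Y,Y)\to\Hom_v(X_0,Y)$ is a quasi-isomorphism, this endomorphism is homotopic to the identity. So the maps $W_*$ on $H^*Y$ come from the bimodule structure, and $\hom\simeq X_0\to Y$ is standard.
\end{proof}

\subsubsection{Proof of 1)}
The natural maps $W_*:R(g)\to R(Wg)$ and their shifts are corepresented by a set of maps between free algebras. The invariant algebras are the local objects for those with $W$ a quasi-isomorphism. In a presentable $\infty$-category, the objects local for a set of maps form a reflective subcategory \cite[5.5.4.15]{HTT}. So there is a morphism $\ell:\hom\to L$ to an invariant algebra such that $\Map(L,R)\to\Map(\hom,R)$ is an equivalence for all invariant $R$.

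By Proposition \ref{factor}, $\ell=qi$ with $i:\hom\to Y$ standard. As $Y$ is invariant, $i=s\ell$ for some $s:L\to Y$. Then $qs\ell=\ell$, so $qs=\Id$. Also $sqi=i$, so $sq$ is invertible. Thus $q$ is invertible and $\ell$ is standard.

Tamarkin's map $\hom\to\Rhom$ is standard too. It factors through $\ell$, and the resulting morphism $L\to\Rhom$ is an equivalence. \qed

\subsection{Rigidity}
By 1), it suffices to show that $\Map(Y,Y)$ is contractible, where $Y$ is the algebra $\Rhom$.

First, $\rho Y\simeq\Rhom$ as $v$-bimodules. Indeed, by Proposition \ref{strict} the bimodule structure on $H^*\rho Y=H^*\Rhom$ gives the usual maps $W_*$. So $\hom\simeq\rho(\hom)\to\rho Y$ extends to $\Rhom$ by Proposition \ref{local}, and the extension is invertible by Lemma \ref{classes}. Second, $\rho$ preserves homotopy limits, since they are computed on underlying $\C$-complexes both for algebras and for bimodules.

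Let $f:\partial\Delta^n\to\Map(Y,Y)$, $n\geq1$. Regard $f$ as a morphism $Y\to Y^{\partial\Delta^n}$ and form the homotopy pullback
$$
q:\ Y\times_{Y^{\partial\Delta^n}}Y^{\Delta^n}\to Y.
$$
Extending $f$ to $\Delta^n$ amounts to finding a section of $q$ up to homotopy.

The fibre of $\rho q$ is $\Rhom[-n]$. So the obstruction to splitting $\rho q$ lies in $\Ext_v^{1-n}(\Rhom,\Rhom)$. For $n\geq2$ this group vanishes by Proposition \ref{vanish}. For $n=1$ the obstruction is $\rho f_0-\rho f_1$, where $f_0,f_1$ are the two values of $f$. By the same proposition each $\rho f_i$ is a scalar. The scalar is $1$, because a morphism of algebras preserves the class of the identity 2-arrow in $H^0\Rhom(\Id_k,\Id_k)=k$. Thus $\rho q$ splits in all cases.

Represent $q$ by a map of algebras and apply Proposition \ref{strict}, obtaining $X_0\to X_1$. Represent the splitting by a fibration of $v$-bimodules $Z\to X_0$ with $Z$ cofibrant. Then $Z\to X_1$ is a quasi-isomorphism, and the kernel $I$ of $Z\to X_0$ is fibrant and quasi-isomorphic to $\Rhom[-n-1]$. By Proposition \ref{vanish}, $\Hom_v(Z^U_v,I)$ has cohomology only in degrees $\geq n+1\geq2$.

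Lemma \ref{transfer}b now makes $Z\to X_0$ a map of $\cO$-algebras. Since $Z\to X_1$ is a quasi-isomorphism, this is the required section. This proves 2). \qed

\subsection{Uniqueness}
Let $R$ be as in 3). It is invariant, so by 1) the space of morphisms $\theta:\Rhom\to R$ under $\hom$ is contractible. Such a $\theta$ is a quasi-isomorphism at every good globe, since both maps from $\hom$ are quasi-isomorphisms there.

On cohomology $\theta$ commutes with the maps $W_*$, and in both algebras these are invertible for quasi-equivalences. By Lemma \ref{good}, $\theta$ is a quasi-isomorphism at every globe. Finally, $\Map(\Rhom,R)$ is contractible by 2). This proves 3) and completes the proof of Theorem \ref{main}. \qed

\section{Consequences for Deligne's conjecture}

For $A\in\C$, restrict an $\cO$-algebra to the subcategory consisting of $A$ and its identity functor. In the case of $\Rhom$ we get an $\cO$-algebra structure on the Hochschild complex $\hoch_A=\Rhom(\Id_A,\Id_A)$. Tamarkin deduces Deligne's conjecture from this structure by Batanin's theorem \cite{Ba}. Part 3) of Theorem \ref{main} shows that the structure involves no choices.

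\begin{Corollary}
All actions of contractible 2-operads on $\Rhom$ as in Theorem \ref{main}, 3) induce canonically equivalent $\cO$-algebra structures on $\hoch_A$.
\end{Corollary}

Part 1) produces maps between these algebras without any formulas for cochains.

\begin{Corollary}
Let $\Phi$ be a strict dg 2-functor from $(\C,\hom)$ to small dg-categories that takes quasi-isomorphisms to quasi-equivalences. Then its action on strict transformations extends to a morphism of $\cO$-algebras
$$
\Rhom(F,G)\to\Rhom(\Phi F,\Phi G),
$$
and the space of extensions is contractible. In particular there are canonical morphisms of $\cO$-algebras $\hoch_A\to\hoch_{\Phi A}$.
\end{Corollary}

\begin{proof}
Pulling back Tamarkin's structure along $\Phi$ makes $g\mapsto\Rhom(\Phi g)$ an invariant $\cO$-algebra, and $\Phi$ maps $\hom$ into it. Apply Theorem \ref{main}, 1).
\end{proof}

This applies, for example, to the pretriangulated hull and to the tensor product with a fixed dg-category.

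\end{document}
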